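\documentclass[12pt,leqno]{amsart}
\usepackage[top=2.3cm,bottom=2cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Linf}{{\rm L}^\infty}

\title{Free wreath products and the maximal torus conjectures}
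\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the maximal torus conjectures of Banica and Patri on characters, amenability and growth, as well as the conjecture that a compact quantum group is generated by its tori. The counterexamples are generalized free wreath products by $SO(3)$. They are compact matrix quantum groups of Kac type, and their Hopf algebras have no zero divisors, so they are connected. One of them has the same tori as $SO(3)$ and an interpolated free group factor as its von Neumann algebra. Others have no non-trivial torus and no non-trivial coamenable quantum subgroup.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The structure theory of a compact connected Lie group starts from its tori: they cover the group, and a representation is determined by its restriction to them. For the compact quantum groups (CQG) of Woronowicz \cite{Wo87}, the natural substitute for a torus is a closed quantum subgroup which is the dual of a discrete group. This group need not be abelian. For instance, the diagonal torus of the free unitary group $U_N^+$ is the dual of the free group $\F_N$. Such subgroups have been used to transfer properties from discrete groups to quantum groups, notably in Chirvasitu's work on residual finiteness \cite{Ch15}.

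\vspace{0.2cm}

\noindent Banica and Patri \cite{BP17} proposed that the family of all tori of a compact matrix quantum group $G$ of Kac type should play the role of the maximal torus. They formulated the first three conjectures below. The fourth is stated alongside them in \cite{Ba22}.

\begin{enumerate}[(C1)]
\item \textit{Characters.} If $G$ is connected, every non-zero central function on $G$ has a non-zero restriction to some torus.
\item \textit{Amenability.} $G$ is coamenable if and only if all its tori are.
\item \textit{Growth.} $G$ has polynomial growth if and only if all its tori do.
\item \textit{Generation.} No proper closed quantum subgroup of $G$ contains all the tori of $G$.
\end{enumerate}

\noindent The evidence comes from compact Lie groups, from group duals and from several families of easy quantum groups, see \cite{BP17,Ba22}. The purpose of this paper is to show that all four statements are false, even for connected quantum groups.

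\vspace{0.2cm}

\noindent Connectedness is where the difficulty lies. The duals of simple groups twisted by a $2$-cocycle, introduced by Enock--Vainerman \cite{EV96} and Nikshych \cite{Ni98}, have no non-trivial torus (see Lemma \ref{LemTwist}), and this already goes against (C2)--(C4). But they all have a non-trivial finite quotient, so they say nothing about (C1), or about the connected groups for which a maximal torus theory is expected.

\vspace{0.2cm}

\noindent We remove the finite quotients by means of a free wreath product. This construction is due to Bichon \cite{Bi04} and was extended by Fima and Pittau \cite{FP16}. The idea we rely on is that of Fima and Troupel \cite{FT25}. They define $G\wr_{*,\beta}H$, for any action $\beta$ of $H$ on a finite dimensional C*-algebra $B$, by a universal homomorphism $\rho$ from $C(G)$ to $B\ot C(G\wr_{*,\beta}H)$ which commutes with $\beta$. They then prove a \textit{block decomposition}: after tensoring with matrices, the algebra becomes an amalgamated free product. We apply this to the action of $SO(3)$ on $B=M_2(\C)$. The whole of $G$, with all its projections, is then present in $2\times2$ matrices over the new algebra, while the new algebra itself has no zero divisors. Moreover, the commutation of $\rho$ with $\beta$ controls the quantum subgroups without any knowledge of the fusion rules.

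\vspace{0.2cm}

\noindent Section \ref{SecPrelim} contains the preliminaries. In Section \ref{SecWreath} we construct a variant of the amalgamated free wreath product of \cite{FT25}, in which the amalgam is allowed to act on $SO(3)$, and we prove its block decomposition.

\vspace{0.2cm}

\noindent In Section \ref{SecDomain} we study zero divisors. The following is a special case of Theorem \ref{ThmDomain}.

\begin{theoremA}\label{ThmA}
For every CQG $G$, the Hopf algebra $\Pol(G\wr_{*,\beta}SO(3))$ has no zero divisors. In particular, $G\wr_{*,\beta}SO(3)$ is connected.
\end{theoremA}

\noindent The ring theoretic model for this statement is Bergman's theorem that, for $n\geq2$, the commutant of $M_n(\C)$ in a free product $M_n(\C)*A$ is a domain \cite{Be74}.

\vspace{0.2cm}

\noindent Section \ref{SecSub} is devoted to quantum subgroups, and Section \ref{SecExamples} to the counterexamples. The first one is obtained from a twist of the alternating group $A_6$.

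\begin{theoremA}\label{ThmB}
There is a finite quantum group $G$ of order $360$ such that $\GG:=G\wr_{*,\beta}SO(3)$ is a connected compact matrix quantum group of Kac type with the following properties.
\begin{enumerate}
\item The tori of $\GG$ are the closed abelian subgroups of its proper quantum subgroup $SO(3)$.
\item A non-zero difference of two characters of $\GG$ vanishes on every torus.
\item $\Linf(\GG)\simeq{\rm L}(\F_r)$ with $r=2-\frac{1}{360}$. In particular, $\GG$ is not coamenable and has exponential growth.
\end{enumerate}
Hence $\GG$ contradicts each of {\rm(C1), (C2), (C3)} and {\rm(C4)}.
\end{theoremA}

\noindent One could try to repair the conjectures by allowing, besides tori, all classical, finite or coamenable quantum subgroups. Using the amalgam, we show that this does not help.

\begin{theoremA}\label{ThmC}
Let $\Gamma$ be a countable group. There is a non-trivial compact matrix quantum group $\GG$ of Kac type such that $\Pol(\GG)$ has no zero divisors and the following holds.
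\begin{enumerate}
\item $\GG$ has no non-trivial torus.
\item No non-trivial closed quantum subgroup $K$ of $\GG$ is coamenable. Moreover, for every such $K$ there is a trace preserving embedding $C^*_r(\Gamma)\subset M_2(\C)\ot C_r(K)$.
\item The counit is the only irreducible finite dimensional $*$-representation of $\Pol(\GG)$.
\end{enumerate}
\end{theoremA}

\noindent Taking for $\Gamma$ a non-exact group \cite{Os20}, we get a connected quantum group all of whose non-trivial quantum subgroups have a non-exact reduced C*-algebra. We also note in Corollary \ref{CorField} that the domains of Theorems \ref{ThmB} and \ref{ThmC} embed in no division ring. Our examples are built on a projective representation, and we leave open the case of quantum groups whose dual is torsion-free in the sense of Meyer \cite{Me08}.

\section{Preliminaries}\label{SecPrelim}

\noindent Algebras are unital and complex, and homomorphisms are unital. We write $B:=M_2(\C)$, and $\tr$ for its normalized trace. Leg numbering is used for tensor products.

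\subsection{Compact quantum groups}

We refer to \cite{NT13} for the general theory. A CQG $G$ is given by a $*$-bialgebra $\Pol(G)$ which is spanned by the coefficients of finite dimensional unitary representations. It is automatically a Hopf $*$-algebra. We denote by $\Delta$, $\varepsilon$ and $h_G$ the comultiplication, the counit and the Haar state, and by $C_r(G)\subset\Linf(G)$ the completions in the GNS representation of $h_G$. One says that $G$ is a \textit{matrix} quantum group if $\Pol(G)$ is finitely generated. It is of \textit{Kac type} if $h_G$ is a trace, or equivalently if the antipode is involutive. It is \textit{connected} if $\C1$ is the only finite dimensional Hopf $*$-subalgebra of $\Pol(G)$ \cite{Wa09}.

\vspace{0.2cm}

\noindent A \textit{closed quantum subgroup} $K$ of $G$ is given by a surjective Hopf $*$-homomorphism $\pi:\Pol(G)\to\Pol(K)$. It is a \textit{torus} if $\Pol(K)$ is a group algebra with its usual comultiplication. The tori considered in \cite{BP17} are of this form, so it suffices to work with this definition. We use the following facts.

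\begin{enumerate}[(F1)]
\item A Hopf $*$-subalgebra of $\Pol(G)$ defines a CQG whose Haar state is the restriction of $h_G$. Its reduced C*-algebra and von Neumann algebra are its closures in $C_r(G)$ and $\Linf(G)$.
\item If $G$ is coamenable, then $\Linf(G)$ is injective \cite{BT03}.
\item A compact matrix quantum group which is not coamenable has exponential growth \cite{BV09,DPR17}.
\item The Haar state of a free product of CQG is the free product of the Haar states \cite{Wa95}.
\end{enumerate}

\subsection{Amalgamated free products}\label{SecAFP}

Let $D\subset A_1,A_2$ be algebras and suppose that $A_i=D\oplus A_i^\circ$ as $D$-bimodules. Then \cite{Co59}
\begin{equation}\label{EqNormal}
A_1\underset{D}{*}A_2=A_2\oplus\bigoplus_{n\geq1}A_2\ot_DA_1^\circ\ot_DA_2^\circ\ot_D\dots\ot_DA_2^\circ\ot_DA_1^\circ\ot_DA_2,
\end{equation}
where $A_1^\circ$ occurs $n$ times in the summand of index $n$. In particular, if $C=D\oplus C^\circ$ is a subalgebra of $A_2$ and $C^\circ$ is a direct summand of the bimodule $A_2^\circ$, then $A_1*_DC$ embeds in $A_1*_DA_2$. Recall also that $B\ot(A_1*_DA_2)=(B\ot A_1)*_{B\ot D}(B\ot A_2)$.

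\subsection{The action of $SO(3)$ on $M_2(\C)$}

Let $R:=\Pol(SU(2))$ and let $v\in B\ot R$ be the fundamental representation. Write $R=R_0\oplus R_1$ for the decomposition into even and odd functions, so that $R_0=\Pol(SO(3))$. Since $v$ is unitary, the products of two elements of $R_1$ span $R_0$. We write $h$ for the Haar state of $R$, and $R^\circ:=\ker h$, $R_0^\circ:=R_0\cap R^\circ$. The formula
$$\beta:B\to B\ot R_0,\qquad\beta(b):=v(b\ot1)v^*,$$
defines an ergodic $\tr$-preserving action of $SO(3)$ whose coefficients generate $R_0$.

\begin{lemma}\label{LemOdd}
The algebra $R$ has no zero divisors, and $rr'\notin\C1$ for all non-zero $r,r'\in R_1$.
\end{lemma}

\begin{proof}
Filter $R=\C[a,b,c,d]/(ad-bc-1)$ by the degree. The associated graded algebra is the domain $\C[a,b,c,d]/(ad-bc)$, so the degree is additive on products. A non-zero odd element has degree at least $1$.
\end{proof}

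\subsection{Twisted group duals}\label{SecTwist}

Let $\Lambda$ be a countable group with a subgroup $A\simeq\Z_3^2$. Let $(e_\chi)_{\chi\in\widehat A}$ be the minimal projections of $\C A$, and identify $\widehat A$ with $\Z_3^2$. With $\zeta:=e^{2i\pi/3}$, set
$$\omega(\chi,\psi):=\zeta^{\chi_1\psi_2},\qquad J:=\sum_{\chi,\psi}\omega(\chi,\psi)\,e_\chi\ot e_\psi,\qquad\Delta_J(\lambda):=J(\lambda\ot\lambda)J^*\quad(\lambda\in\Lambda).$$
As $\omega$ is a bicharacter, $J$ is a unitary $2$-cocycle and $(\C\Lambda,\Delta_J)$ is a $*$-bialgebra with the usual counit. The next lemma is in substance contained in \cite{EV96,Ni98,EG99}. We give the short proof.

\begin{lemma}\label{LemTwist}
The pair $(\C\Lambda,\Delta_J)$ defines a CQG of Kac type, denoted by $\widehat\Lambda^J$, whose Haar state is the canonical trace. Moreover:
\begin{enumerate}
\item If $A\cap\lambda A\lambda^{-1}=\{1\}$, then $\C[A\lambda A]$ is the space of coefficients of an irreducible representation of dimension $9$.
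\item An element of $\Lambda$ which centralizes $A$ is group-like for $\Delta_J$.
\item If $\Lambda$ is simple, the only bi-ideals of $(\C\Lambda,\Delta_J)$ are $\{0\}$ and $\ker\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose unitaries $X,Y\in M_3(\C)$ of order $3$ with $XY=\zeta YX$, and put $W_\chi:=Y^{\chi_2}X^{\chi_1}$. The $W_\chi$ form a basis of $M_3(\C)$, and $W_\chi W_\psi=\omega(\chi,\psi)W_{\chi+\psi}$. For $\lambda\in\Lambda$ define
$$y^\lambda:=\sum_{\chi,\psi}(W_\chi\ot\overline{W_\psi})\ot e_\chi\lambda e_\psi\in M_9(\C)\ot\C\Lambda.$$
This element is a product of three unitaries. The identity
$$\Delta_J(e_\eta\lambda e_\theta)=\sum_{\chi+\chi'=\eta}\ \sum_{\psi+\psi'=\theta}\omega(\chi,\chi')\overline{\omega(\psi,\psi')}\;e_\chi\lambda e_\psi\ot e_{\chi'}\lambda e_{\psi'}$$
shows that $(\id\ot\Delta_J)(y^\lambda)=y^\lambda_{12}y^\lambda_{13}$. The coefficients of $y^\lambda$ span $\C[A\lambda A]$, so we have a CQG. For $\lambda\notin A$ this subcoalgebra does not contain $1$, hence the Haar state vanishes on it. On $\C A$ the comultiplication is the usual one. The Haar state is therefore the canonical trace.

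\vspace{0.2cm}

\noindent Under the hypothesis of $(1)$, the space $\C[A\lambda A]$ has dimension $81$, so $y^\lambda$ is irreducible. Statement $(2)$ is clear. For $(3)$, let $I$ be a bi-ideal. The space $I\ot\C\Lambda+\C\Lambda\ot I$ is invariant under conjugation by $J$, so $I$ is also a bi-ideal for the usual comultiplication. Distinct group-like elements of $\C\Lambda/I$ are linearly independent. Thus $I$ is the kernel of $\C\Lambda\to\C[\Lambda/N]$, where $N$ is the normal subgroup $\{\lambda:\lambda-1\in I\}$.
\end{proof}

\section{Free wreath products with a twisted amalgam}\label{SecWreath}

\subsection{Motivations}

The acting group is always a quantum subgroup of a generalized free wreath product \cite{FT25}. Hence the tori of $SO(3)$ survive in $G\wr_{*,\beta}SO(3)$, whatever $G$ is. To remove them we let some group-like elements of $\Pol(G)$ act on $SO(3)$ by conjugation. A quantum subgroup in which $G$ becomes trivial will then have to meet $SO(3)$ inside the fixed points of this action.

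\subsection{The quantum group}

In Sections \ref{SecWreath}--\ref{SecSub} we fix a CQG $G$, a free group $\Sigma$ (possibly trivial) of group-like unitaries of $\Pol(G)$, and a homomorphism $w:\Sigma\to SU(2)$. We assume:
\begin{itemize}
\item[$(\star)$] There is a set $X\subset\Pol(G)$ such that $\Sigma\sqcup X$ is a linear basis of $\Pol(G)$, and $\Sigma$ acts freely on $X$ by left multiplication and by right multiplication.
\end{itemize}
This is automatic if $\Sigma$ is trivial. It also holds, with $X=\Lambda\setminus\Sigma$, if $G=\widehat\Lambda^J$ and $\Sigma<\Lambda$ centralizes $A$.

\vspace{0.2cm}

\noindent The group $\Sigma$ acts on $R$ by the Hopf $*$-automorphisms $\alpha_\sigma$ defined by $(\id\ot\alpha_\sigma)(v)=(w_\sigma^*\ot1)v(w_\sigma\ot1)$. They preserve $R_0$, $R_1$ and $h$. In the crossed product $R\rtimes\Sigma$ we have $\sigma r\sigma^{-1}=\alpha_\sigma(r)$. It is the Hopf $*$-algebra of a CQG of Kac type, with $\Sigma$ consisting of group-like elements. Let $H$ be the CQG with $\Pol(H):=R_0\rtimes\Sigma$.

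\begin{definition}\label{DefUniv}
Let $D$ be a $*$-algebra. A pair of $*$-homomorphisms $\iota:\Pol(H)\to D$ and $\rho':\Pol(G)\to B\ot D$ is \textit{admissible} if, writing $\beta':=(\id\ot\iota)\beta$, one has
\begin{equation}\label{EqRel}
[\rho'(a),\beta'(b)]=0\quad\text{and}\quad\rho'(\sigma)=\beta'(w_\sigma)^*\,(w_\sigma\ot\iota(\sigma))
\end{equation}
for all $a\in\Pol(G)$, $b\in B$ and $\sigma\in\Sigma$.
\end{definition}

\noindent We realize the universal admissible pair inside
$$\Acal:=\Pol(G)\underset{\C\Sigma}{*}(R\rtimes\Sigma).$$
With the comultiplication extending those of the two factors, $\Acal$ is the Hopf $*$-algebra of a CQG, since it is generated by coefficients of unitary representations. By Section \ref{SecAFP}, the Hopf $*$-subalgebra generated by $\Pol(G)$ and $\Pol(H)$ is
$$\Ccal=\Pol(G)\underset{\C\Sigma}{*}\Pol(H).$$
We define
$$\Bcal:={\rm Span}(R_1\,\Ccal\,R_1)\subset\Acal,\qquad\rho:\Pol(G)\to B\ot\Bcal,\quad\rho(a):=v(1\ot a)v^*.$$
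Conjugating $\Pol(G)$ by the fundamental representation of $SU(2)$ inside a free product goes back to Lemeux and Tarrago \cite{LT16}.

\subsection{Block decomposition}

\begin{theorem}\label{ThmBlock}
The space $\Bcal$ is a Hopf $*$-subalgebra of $\Acal$ containing $\Pol(H)$. Let $\GG$ be the CQG with $\Pol(\GG)=\Bcal$. The following holds.
\begin{enumerate}
\item The map $\Theta:={\rm Ad}(v)$ is a $*$-isomorphism
$$\Theta:(B\ot\Pol(G))\underset{B\ot\C\Sigma}{*}(B\ot\Pol(H))=B\ot\Ccal\longrightarrow B\ot\Pol(\GG).$$
It maps $B\ot\Pol(H)$ onto itself, and $\Theta(b\ot a)=\beta(b)\rho(a)$ for $b\in B$ and $a\in\Pol(G)$. It extends to an isomorphism of the von Neumann algebras.
\item The inclusion of $\Pol(H)$ and $\rho$ form an admissible pair. For every admissible pair $(\iota,\rho')$ in $D$, there is a unique $*$-homomorphism $\pi:\Pol(\GG)\to D$ which extends $\iota$ and satisfies $(\id\ot\pi)\rho=\rho'$.
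\item For $a\in\Pol(G)$ one has $(\id\ot\varepsilon)\rho(a)=\varepsilon(a)1$ and
\begin{equation}\label{EqComult}
(\id\ot\Delta)\rho(a)=\sum\rho(a_{(1)})_{12}\;(\beta\ot\id)(\rho(a_{(2)})).
\end{equation}
\item If $G$ is of Kac type, or is a matrix quantum group, then so is $\GG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since ${\rm Span}(R_1R_1)=R_0\subset\Ccal$, the space $\Bcal$ is a subalgebra containing $1$, and ${\rm Span}(R_1\Bcal R_1)=\Ccal$. Both $R_1$ and $\Ccal$ are subcoalgebras stable under the involution and the antipode, hence so is $\Bcal$. As $\Sigma$ normalizes $R_1$, we have ${\rm Span}(R_1\Pol(H)R_1)=\Pol(H)$. In particular $\Pol(H)\subset\Bcal$.

\vspace{0.2cm}

\noindent$(1)$. The entries of $v$ and $v^*$ lie in $R_1$. By the identities above, ${\rm Ad}(v)$ maps $B\ot\Ccal$ into $B\ot\Bcal$, ${\rm Ad}(v^*)$ maps $B\ot\Bcal$ into $B\ot\Ccal$, and both preserve $B\ot\Pol(H)$. The formula for $\Theta(b\ot a)$ is the definition of $\beta$ and $\rho$. Finally, $\Theta$ is the restriction of an inner automorphism of $B\ot\Acal$, so it extends to the weak closures by (F1).

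\vspace{0.2cm}

\noindent$(2)$. The elements $\beta(b)=\Theta(b\ot1)$ and $\rho(a)=\Theta(1\ot a)$ commute. For $\sigma\in\Sigma$ we have $(1\ot\sigma)v^*=(w_\sigma^*\ot1)v^*(w_\sigma\ot\sigma)$, whence
\begin{equation}\label{EqSigma}
\rho(\sigma)=v(1\ot\sigma)v^*=\beta(w_\sigma)^*(w_\sigma\ot\sigma).
\end{equation}
So the pair is admissible. By $(1)$, $\Pol(\GG)$ is generated by $\Pol(H)$ and the coefficients of $\rho$, which gives the uniqueness of $\pi$.

\vspace{0.2cm}

\noindent Let $(\iota,\rho')$ be admissible. Consider the $*$-homomorphism $b\ot a\mapsto\beta'(b)\rho'(a)$ on $B\ot\Pol(G)$ and the $*$-homomorphism $(\id\ot\iota)\Theta$ on $B\ot\Pol(H)$. They agree on $B\ot1$, and they agree on $1\ot\sigma$ by \eqref{EqRel} and \eqref{EqSigma}. They therefore define $\Phi:B\ot\Ccal\to B\ot D$. The map $\Phi\Theta^{-1}$ equals $\id\ot\iota$ on $B\ot\Pol(H)$. In particular it fixes $B\ot1$, so it is of the form $\id\ot\pi$. This $\pi$ has the required properties.

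\vspace{0.2cm}

\noindent$(3)$. The formula for the counit is clear. From $(\id\ot\Delta)(v)=v_{12}v_{13}$ we get
$$(\id\ot\Delta)\rho(a)=\sum v_{12}(1\ot a_{(1)}\ot1)\,\rho(a_{(2)})_{13}\,v_{12}^*,$$
and $v_{12}x_{13}v_{12}^*=(\beta\ot\id)(x)$ for all $x\in B\ot\Bcal$.

\vspace{0.2cm}

\noindent$(4)$. If $G$ is of Kac type, the square of the antipode of $\Acal$ fixes a generating set. If $\Pol(G)$ is generated by a finite set $S$, then $\Pol(\GG)$ is generated by the coefficients of $\beta$ and the entries of $\rho(S)$. Indeed, $\Sigma$ lies in the algebra they generate, by \eqref{EqSigma}.
\end{proof}

\begin{remark}
If $w$ is trivial, then \eqref{EqRel} and \eqref{EqComult} are the defining relations and the comultiplication of the amalgamated free wreath product $G\wr_{*,\beta,\widehat\Sigma}SO(3)$ of \cite{FT25}, and statement $(1)$ is the block decomposition proved there. In particular, $\GG=G\wr_{*,\beta}SO(3)$ when $\Sigma$ is trivial. In that case the homomorphism $\varepsilon*\id:\Pol(G)*R\to R$ restricts to a surjective Hopf $*$-homomorphism $q:\Pol(\GG)\to R_0$, which makes $SO(3)$ a quantum subgroup of $\GG$.
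\end{remark}

\section{Reduced words and zero divisors}\label{SecDomain}

\noindent Put $X_0:=\Sigma$. For $n\geq1$, let $X_n:=X\times_\Sigma\dots\times_\Sigma X$ be the set of $n$-tuples of elements of $X$, modulo moving an element of $\Sigma$ from the right of one entry to the left of the next. By $(\star)$, $\Sigma$ acts freely on $X_n$ on the left and on the right. Concatenation identifies $X_n\times_\Sigma X_m$ with $X_{n+m}$ for all $n,m\geq0$.

\vspace{0.2cm}

\noindent Apply \eqref{EqNormal} with the complements ${\rm Span}(X)\subset\Pol(G)$ and $R^\circ\Sigma\subset R\rtimes\Sigma$. We find that $\Acal$ is the direct sum of $R\rtimes\Sigma$ and of the spaces
$${\rm Span}(R\,x_1\,R^\circ\,x_2\cdots R^\circ\,x_n\,R)\simeq R\ot(R^\circ)^{\ot(n-1)}\ot R,$$
indexed by $n\geq1$ and $[x_1,\dots,x_n]\in X_n$. The same holds for $\Ccal$, with $R_0$ and $R_0^\circ$ in place of $R$ and $R^\circ$. Multiplying on both sides by $R_1$, we obtain
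\begin{equation}\label{EqWords}
\Pol(\GG)=\bigoplus_{n\geq0}\ \bigoplus_{\xi\in X_n}\Bcal_\xi,
\end{equation}
where $\Bcal_\sigma=R_0\sigma$ for $\sigma\in X_0$ and, for $\xi=[x_1,\dots,x_n]$,
$$\Bcal_\xi={\rm Span}(R_1\,x_1\,R_0^\circ\,x_2\cdots R_0^\circ\,x_n\,R_1)\simeq R_1\ot(R_0^\circ)^{\ot(n-1)}\ot R_1.$$
We write $f_\xi$ for the components of $f\in\Pol(\GG)$. The \textit{length} of $f\neq0$ is the largest $n$ such that $f_\xi\neq0$ for some $\xi\in X_n$.

\begin{lemma}\label{LemProduct}
Let $\xi\in X_n$ and $\eta\in X_m$, and let $f\in\Bcal_\xi$ and $g\in\Bcal_\eta$ be non-zero. Then $fg$ is the sum of a non-zero element of $\Bcal_{[\xi,\eta]}$ and of components of length less than $n+m$.
\end{lemma}

\begin{proof}
Suppose first that $n=0$, say $f=r\sigma$. Then $fg\in\Bcal_{\sigma\eta}$ is obtained from $g$ by applying to its first leg the map $r'\mapsto r\alpha_\sigma(r')$. This map is injective by Lemma \ref{LemOdd}. The case $m=0$ is symmetric.

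\vspace{0.2cm}

\noindent Now let $n,m\geq1$, $\xi=[x_1,\dots,x_n]$ and $\eta=[x'_1,\dots,x'_m]$. In the product $fg$, the last leg of $f$ meets the first leg of $g$. For $r,r'\in R_1$ we have
$$x_n\,rr'\,x'_1=x_n\,\mu(r\ot r')\,x'_1+h(rr')\,x_nx'_1,\qquad\text{where }\mu(r\ot r'):=rr'-h(rr')1\in R_0^\circ.$$
Since $x_nx'_1\in\Pol(G)$, the second term only contributes to lengths less than $n+m$. The first term contributes $(\id\ot\mu\ot\id)(f\ot g)\in\Bcal_{[\xi,\eta]}$. Choose a linear functional $\varphi$ on the first $n$ legs of $f$ with $r:=(\varphi\ot\id)(f)\neq0$, and a linear functional $\psi$ on the last $m$ legs of $g$ with $r':=(\id\ot\psi)(g)\neq0$. Then
$$(\varphi\ot\mu\ot\psi)(f\ot g)=rr'-h(rr')1,$$
which is non-zero by Lemma \ref{LemOdd}.
\end{proof}

\begin{theorem}\label{ThmDomain}
The algebra $\Pol(\GG)$ has no zero divisors, and $\GG$ is connected.
\end{theorem}

\begin{proof}
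Let $f,g$ be non-zero, of lengths $n$ and $m$. Pick $\xi\in X_n$ and $\eta\in X_m$ with $f_\xi\neq0$ and $g_\eta\neq0$. The sets
$$S:=\{\sigma\in\Sigma:f_{\xi\sigma}\neq0\}\quad\text{and}\quad T:=\{\sigma\in\Sigma:g_{\sigma\eta}\neq0\}$$
are non-empty, and they are finite because the actions are free. The free group $\Sigma$ carries a total order invariant under left and right translations. Let $s:=\max S$ and $t:=\max T$. Then $st$ is the product of an element of $S$ and an element of $T$ in only one way.

\vspace{0.2cm}

\noindent By Lemma \ref{LemProduct}, the component of $fg$ at $[\xi s,t\eta]\in X_{n+m}$ only receives contributions from the products $f_{\xi s\sigma}\,g_{\sigma^{-1}t\eta}$ with $\sigma\in\Sigma$. Such a product vanishes unless $s\sigma\in S$ and $\sigma^{-1}t\in T$, which forces $\sigma=1$. The term $\sigma=1$ has a non-zero component at $[\xi s,t\eta]$, again by Lemma \ref{LemProduct}. Hence $fg\neq0$.

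\vspace{0.2cm}

\noindent A finite dimensional complex algebra without zero divisors is $\C$, so $\GG$ is connected.
\end{proof}

\noindent Taking $\Sigma$ trivial proves Theorem \ref{ThmA}.

\section{Quantum subgroups}\label{SecSub}

\noindent For a $*$-homomorphism $\pi:\Pol(\GG)\to D$ we write $\rho_\pi:=(\id\ot\pi)\rho$ and $\beta_\pi:=(\id\ot\pi)\beta$. We say that $\rho_\pi$ is \textit{trivial} if $\rho_\pi(a)=\varepsilon(a)1$ for all $a\in\Pol(G)$.

\begin{proposition}\label{PropBiideal}
If $\pi:\Pol(\GG)\to\Pol(K)$ is a closed quantum subgroup, then $\ker\rho_\pi$ is a bi-ideal of $\Pol(G)$.
\end{proposition}

\begin{proof}
Let $I:=\ker\rho_\pi$. It is an ideal, and $\varepsilon(I)=0$ by Theorem \ref{ThmBlock} $(3)$. The algebra $\beta_\pi(B)$ is a unital copy of $M_2(\C)$ which commutes with $Q:=\rho_\pi(\Pol(G))$. Hence the map
$$m:Q\ot B\to B\ot\Pol(K),\qquad m(x\ot b):=x\beta_\pi(b),$$
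is injective. Equation \eqref{EqComult} gives $(\id\ot\Delta)\rho_\pi=(m\ot\id)(\rho_\pi\ot\rho_\pi)\Delta$. For $a\in I$ we deduce that $(\rho_\pi\ot\rho_\pi)\Delta(a)=0$, that is, $\Delta(a)\in I\ot\Pol(G)+\Pol(G)\ot I$.
\end{proof}

\subsection{Subgroups on which $\rho$ is faithful}

Let $y=(y_{ij})$ be a unitary representation of $G$ on $\C^d$, with canonical basis $(\xi_i)$. On the $B$-bimodule $E_y:=\C^d\ot B$, define
\begin{equation}\label{EqComodule}
\delta:E_y\to E_y\ot\Pol(\GG),\qquad\delta(\xi_j\ot b):=\sum_i\xi_i\ot\rho(y_{ij})\beta(b).
\end{equation}
By Theorem \ref{ThmBlock} $(3)$, this is a comodule structure. It is the representation denoted by $a(y)$ in \cite{FT25}. Since $\rho$ and $\beta$ commute, we have
\begin{equation}\label{EqBimodule}
\delta(b\eta b')=\beta(b)\,\delta(\eta)\,\beta(b')\qquad(b,b'\in B,\ \eta\in E_y).
\end{equation}

\begin{proposition}\label{PropFaithful}
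Let $\pi:\Pol(\GG)\to\Pol(K)$ be a closed quantum subgroup such that $\rho_\pi$ is injective. Suppose that $G$ has an irreducible representation $y$ of dimension $d\geq5$. Then:
\begin{enumerate}
\item $K$ is not a torus.
\item $(\id\ot h_K)\rho_\pi(y_{ij})=0$ for all $i,j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta_\pi:=(\id\ot\pi)\delta$. We first show that $(E_y,\delta_\pi)$ has no subcomodule of dimension one. Suppose that $\C\eta$ is such a subcomodule. By \eqref{EqBimodule}, $E':={\rm Span}(B\eta B)$ is a subcomodule as well. It is a non-zero sub-bimodule of $\C^d\ot B$, so $E'=F\ot B$ for a non-zero subspace $F\subset\C^d$. As $\dim E'\leq(\dim B)^2=16$, we have $\dim F\leq4<d$.

\vspace{0.2cm}

\noindent After a change of orthonormal basis we may assume that $\xi_1\in F$ and $\xi_d\perp F$. Since $\delta_\pi(\xi_1\ot1)\in F\ot B\ot\Pol(K)$, formula \eqref{EqComodule} gives $\rho_\pi(y_{d1})=0$. But $y_{d1}\neq0$, because $y$ is irreducible. This contradicts the injectivity of $\rho_\pi$.

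\vspace{0.2cm}

\noindent A comodule over a group algebra is a sum of subcomodules of dimension one, which proves $(1)$. Also, $E_y$ has no non-zero $K$-invariant vector. So the projection $(\id\ot h_K)\delta_\pi$ onto the invariant vectors is zero, and evaluating it at $\xi_j\ot1$ proves $(2)$.
\end{proof}

\begin{remark}
The bound $\dim F\leq4$ is the reason for twisting on $\Z_3^2$. The twist of $A_5$ on a Klein subgroup used in \cite{Ni98} only has irreducible representations of dimensions $1$ and $4$, so the proposition would not apply to it.
\end{remark}

\subsection{Subgroups on which $\rho$ is trivial}

\begin{proposition}\label{PropTrivial}
Let $\pi:\Pol(\GG)\to D$ be a $*$-homomorphism such that $\rho_\pi$ is trivial.
\begin{enumerate}
\item If $\Sigma$ is trivial, then $\pi$ factors through $q:\Pol(\GG)\to\Pol(SO(3))$.
\item If $w(\Sigma)$ is dense in $SU(2)$, then $\pi=\varepsilon(\cdot)1$.
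\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$. The map $q$ is the identity on $R_0$, and $\rho_q$ is trivial. So $\pi$ and $\pi\vert_{R_0}\circ q$ agree on $R_0$ and on the coefficients of $\rho$. They are equal by Theorem \ref{ThmBlock} $(2)$.

\vspace{0.2cm}

\noindent$(2)$. Applying $\id\ot\pi$ to \eqref{EqSigma}, we obtain
\begin{equation}\label{EqEigen}
\beta_\pi(w_\sigma)=w_\sigma\ot\pi(\sigma)\qquad(\sigma\in\Sigma).
\end{equation}
It follows that $\pi(\sigma)$ belongs to the commutative algebra $\pi(R_0)$. Hence $\pi(\sigma)=1$ for every $\sigma$ in the commutator subgroup $\Sigma'$ of $\Sigma$. The group $w(\Sigma')$ is dense in the commutator subgroup of $SU(2)$, which is $SU(2)$, so it spans $B$. By \eqref{EqEigen}, $\beta_\pi(b)=b\ot1$ for all $b\in B$. Thus $\pi=\varepsilon(\cdot)1$ on $R_0$, and \eqref{EqEigen} gives $\pi(\sigma)=1$ for all $\sigma\in\Sigma$. So $\pi$ and $\varepsilon(\cdot)1$ agree on $\Pol(H)$ and on the coefficients of $\rho$, and we conclude as in $(1)$.
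\end{proof}

\noindent We can now describe the quantum subgroups when $G$ is the twisted dual of a simple group.

\begin{corollary}\label{CorDichotomy}
Let $G=\widehat\Lambda^J$, where $\Lambda$ is simple and $A\cap\lambda A\lambda^{-1}=\{1\}$ for some $\lambda\in\Lambda$. For every closed quantum subgroup $\pi:\Pol(\GG)\to\Pol(K)$, one of the following holds.
\begin{enumerate}
\item $\rho_\pi$ is trivial.
\item $K$ is not a torus, and $(\id\ot h_K)\rho_\pi(\lambda)=0$ for every $\lambda\in\Lambda$ with $A\cap\lambda A\lambda^{-1}=\{1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{PropBiideal} and Lemma \ref{LemTwist} $(3)$, the map $\rho_\pi$ is trivial or injective. Suppose that it is injective. If $A\cap\lambda A\lambda^{-1}=\{1\}$, then $\lambda$ is a linear combination of coefficients of an irreducible representation of dimension $9$, by Lemma \ref{LemTwist} $(1)$. Now apply Proposition \ref{PropFaithful}.
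\end{proof}

\section{The counterexamples}\label{SecExamples}

\subsection{A quantum group with the tori of $SO(3)$}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\Lambda:=A_6$, $A:=\langle(1\,2\,3),(4\,5\,6)\rangle$ and $\lambda:=(1\,4)(2\,5)$. The group $\lambda A\lambda^{-1}$ is generated by $(4\,5\,3)$ and $(1\,2\,6)$. Its elements of order $3$ have an orbit $\{3,4,5\}$ or $\{1,2,6\}$, which no element of $A$ has. Hence $A\cap\lambda A\lambda^{-1}=\{1\}$. Let $G:=\widehat\Lambda^J$ and take $\Sigma$ trivial. By Theorems \ref{ThmBlock} and \ref{ThmDomain}, $\GG$ is a connected compact matrix quantum group of Kac type.

\vspace{0.2cm}

\noindent$(1)$. Let $\pi$ be a torus of $\GG$. By Corollary \ref{CorDichotomy}, $\rho_\pi$ is trivial, so $\pi$ factors through $q$ by Proposition \ref{PropTrivial}. The tori of $SO(3)$ are its closed abelian subgroups. The proof of $(2)$ exhibits a non-zero element of $\ker q$, so $SO(3)$ is a proper quantum subgroup.

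\vspace{0.2cm}

\noindent$(2)$. Let $y:=y^\lambda$, and let $\chi_y$ and $\chi_v=\chi_v^*$ be the characters of $y$ and $v$. If $(e_{kl})$ are the matrix units of $B$, then \eqref{EqComodule} reads
$$\delta(\xi_j\ot e_{kl})=\sum_{i,k',l'}\xi_i\ot e_{k'l'}\ot v_{k'k}\,y_{ij}\,v_{l'l}^*.$$
So the character of $E_y$ is $\chi_v\chi_y\chi_v$. In the same way, the character of the sum of nine copies of $(B,\beta)$ is $9\chi_v^2$. Their difference
$$f:=\chi_v(\chi_y-9)\chi_v$$
is non-zero by \eqref{EqWords}, because $\chi_y\notin\C1$. On the other hand $q(f)=\chi_v(\varepsilon(\chi_y)-9)\chi_v=0$. Hence $f$ vanishes on every torus.

\vspace{0.2cm}

\noindent$(3)$. By Theorem \ref{ThmBlock} $(1)$, Lemma \ref{LemTwist} and (F4),
$$B\ot\Linf(\GG)\simeq B\ot\big({\rm L}(A_6)*\Linf(SO(3))\big).$$
Dykema \cite{Dy93} proved that the tracial free product of ${\rm L}(\Lambda)$, for $\Lambda$ a non-trivial finite group, with a diffuse hyperfinite von Neumann algebra is ${\rm L}(\F_r)$, with $r=2-\vert\Lambda\vert^{-1}$. Compressing by a projection of trace $\frac12$ gives $\Linf(\GG)\simeq{\rm L}(\F_r)$. This factor is not injective, so the last assertions follow from (F2) and (F3).

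\vspace{0.2cm}

\noindent Finally, every torus of $\GG$ is the dual of a finitely generated abelian group, so it is coamenable and has polynomial growth. Thus $(2)$ contradicts (C1), $(3)$ contradicts (C2) and (C3), and $(1)$ contradicts (C4).
\end{proof}

\subsection{Quantum groups without tori}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $\Sigma:=\F_2$ and choose $w:\Sigma\to SU(2)$ with dense image. Let $\Gamma_1:=\Gamma\times\F_2$. Every countable group embeds in a finitely generated simple group \cite{Go74,Sc76}, so there is such a group $\Lambda$ with
$$(\Sigma\times A)*\Gamma_1\subset\Lambda.$$
Then $\Sigma$ centralizes $A$, and $A\cap\lambda A\lambda^{-1}=\{1\}$ for all $\lambda\in\Gamma_1\setminus\{1\}$. By Lemma \ref{LemTwist} $(2)$, the construction of Section \ref{SecWreath} applies to $G:=\widehat\Lambda^J$, $\Sigma$ and $w$. By Theorems \ref{ThmBlock} and \ref{ThmDomain}, $\GG$ is a compact matrix quantum group of Kac type and $\Pol(\GG)$ has no zero divisors. It is non-trivial since $\Pol(\GG)$ contains $R_0$.

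\vspace{0.2cm}

\noindent$(1)$ and $(2)$. Let $\pi:\Pol(\GG)\to\Pol(K)$ be a non-trivial closed quantum subgroup. By Proposition \ref{PropTrivial} $(2)$, $\rho_\pi$ is not trivial. By Corollary \ref{CorDichotomy}, $K$ is not a torus, and $(\tr\ot h_K)\rho_\pi$ restricts to the canonical trace on $\C\Gamma_1$. Now $K$ is of Kac type, so $\tr\ot h_K$ is a faithful normal trace on $B\ot\Linf(K)$. Therefore $\rho_\pi$ extends to trace preserving embeddings
$$C_r^*(\Gamma_1)\subset B\ot C_r(K)\quad\text{and}\quad{\rm L}(\Gamma_1)\subset B\ot\Linf(K).$$
Since $\Gamma_1$ is not amenable, $\Linf(K)$ is not injective. By (F2), $K$ is not coamenable.

\vspace{0.2cm}

\noindent$(3)$. Let $\pi$ be a finite dimensional $*$-representation of $\Pol(\GG)$. Then $\rho_\pi$ restricts to a finite dimensional unitary representation of the infinite, finitely generated, simple group $\Lambda$. Finitely generated linear groups are residually finite by Malcev's theorem, so this representation is trivial. By Proposition \ref{PropTrivial} $(2)$, $\pi$ is a multiple of the counit.
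\end{proof}

\subsection{Division rings}

Kyed and Thom \cite{KT13} studied coamenable CQG of Kac type whose Hopf algebra has no zero divisors. In that case, non-zero elements of the Hopf algebra act injectively on the GNS space of the Haar state, and the Hopf algebra has a division ring of fractions. Both conclusions fail without coamenability.

\begin{corollary}\label{CorField}
Let $\GG$ be one of the quantum groups of Theorems \ref{ThmB} and \ref{ThmC}. The domain $\Pol(\GG)$ embeds in no division ring. It contains a non-zero element whose support projection in $\Linf(\GG)$ has trace at most $\frac19$.
\end{corollary}

\begin{proof}
The $\rho(e_\chi)$, for $\chi\in\widehat A$, are nine non-zero orthogonal idempotents of $M_2(\Pol(\GG))$. The ring of $2\times2$ matrices over a division ring has at most two non-zero orthogonal idempotents, which proves the first claim. For the second, let $x:=v_{11}e_0v_{11}\in\Pol(\GG)$. Since $e_0\notin\C\Sigma$, we have $x\neq0$ by \eqref{EqWords}. In the tracial von Neumann algebra generated by $\Acal$, the support of $x$ is equivalent to a subprojection of $e_0$, and $e_0$ has trace $\frac19$. This support belongs to $\Linf(\GG)$ by (F1).
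\end{proof}

\end{document}
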